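\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\dist}{dist}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\ti}[1]{\tilde{#1}}

\title{Barycentric ReLU Cuts for Finite Convergence in Multistage Stochastic Mixed-Integer Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Benders-type decomposition of multistage stochastic mixed-integer programs whose $d$ state variables may be continuous. Existing multistage cuts, including Rectified Linear Unit (ReLU) cuts, converge for this problem only in the limit or to a tolerance. We show that exact finite convergence depends on the number of ReLU terms in a cut, and that the threshold is $d+1$. With at most $d$ terms, as in existing ReLU cuts, finite convergence fails in every dimension, however the cuts are selected. With $d+1$ terms placed along the facets of a simplex, nested Benders decomposition stops at an exact optimum on every feasible, bounded, rational instance, without recourse or Lipschitz assumptions. For fixed $d$, a depth-first variant solves $O(|\mc{T}|^2M^{d+2})$ node subproblems per penalty value, where $\mc{T}$ is the scenario tree and $M$ bounds the number of affine pieces of the penalized value functions. We show that $\Omega(M^d)$ cuts can be necessary. Finally, after a small random perturbation of the costs and right-hand sides, the method finds an exact optimum with polynomially many subproblem solves, with high probability.
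\end{abstract}

\section{Introduction}

Let $\mc{T}$ be a finite scenario tree with $T$ stages and root $1$. A node $n$ has parent $a(n)$ and children $C(n)$, and it leads to child $m$ with probability $q_{nm}>0$. Its decision $u_n=(x_n,y_n)$ consists of a state $x_n\in\mb{R}^d$, which is passed to the children, and local variables $y_n$. Given an initial state $x_0$, the multistage stochastic integer program (MSIP) is to compute $Q_1(x_0)$ and an optimal solution, where
\begin{equation}\label{prob:msip}
Q_n(x)=\min\Big\{c_n^\top u_n+\sum_{m\in C(n)}q_{nm}Q_m(x_n)\ :\ T_nx+W_nu_n\ge b_n,\ u_n\in U_n\Big\}.
\end{equation}
Here $U_n$ consists of the points of a rational polytope at which specified coordinates are integer. We assume that the data are rational, that the problem is feasible, and that all variables lie in $[0,B]$ for an integer $B\ge1$. States therefore lie in $Z=[0,B]^d$. We do not assume that $Q_n$ is finite or continuous on $Z$.

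Nested Benders decomposition replaces each $Q_m$ by a variable $\theta_m$, which is bounded below by cuts. Without integer variables, it stops at an optimum after finitely many cuts (\citealt{benders1962,birge1985}). This guarantee has been extended to binary states (\citealt{laporte1993,zou2019}) and to bounded integer states (\citealt{zhang2014,qu2026}), where only finitely many states can be visited. For two stages, it is also known for pure integer recourse with a fixed technology matrix, by branching (\citealt{ahmed2004}).

Continuous states combined with integer decisions have been harder to treat. Scaled cuts recover a convex envelope in the limit (\citealt{vanderlaan2024}). Augmented Lagrangian cuts, generalized conjugacy cuts, and refined binary expansions reach any prescribed tolerance $\epsilon$ (\citealt{ahmed2022,zhang2022,fullner2022}), and the iteration bound of \citet{zhang2022} grows like $\epsilon^{-d}$. \citet{deng2024} introduce ReLU cuts, which are tight at any mixed-integer state, and \citet{yang2025} obtain tight cuts by lifting. \citet{bansal2026a,bansal2026b} select Pareto-optimal ReLU cuts by normalizing the dual and implement them in a multistage method whose guarantee is asymptotic. As \citet{leclere2026} notes, these last results come without a rate. One can round an $\epsilon$-optimal solution when $\epsilon$ is exponentially small, but a bound of order $\epsilon^{-d}$ is then exponential even for very simple value functions.

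This leaves a basic question. Can cuts of bounded size solve a general MSIP exactly, as Benders cuts solve a linear one, and if so, how many are needed? We answer both parts. In particular, we show that better selection of the existing ReLU cuts cannot give finite convergence, while one additional ReLU term per cut does.

The closest earlier work is that of \citet{ralphs2014}, which builds on integer programming duality (\citealt{wolsey1981,caroe1998}). Their two-stage method uses cuts that are minima of affine functions, one for each leaf of a branch-and-bound tree. We regard two-stage finite convergence with cuts of such unbounded size as implicit in that work. Our cuts also start from a minimum of affine functions, which we then compress to $d+1$ ReLU terms. We use the max--min representation idea of \citet{ovchinnikov2002}, and we alternate between integer and linear subproblems as in multiparametric programming (\citealt{dua2000}).

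Our last result is a smoothed analysis in the sense of \citet{spielman2004} and \citet{beier2006}. Perturbing right-hand sides while keeping the matrix fixed follows work on the simplex method (\citealt{kelner2006,bach2025}). Counting optimal solutions by reconstructing them from the random data follows work on Pareto sets (\citealt{moitra2012,brunsch2015}). \citet{dey2026} give a probabilistic analysis of dual decomposition for random two-stage binary packing problems. These papers do not treat the value functions of mixed-integer programs (MIPs) with continuous parameters.

Our results are the following.
\begin{enumerate}
\item We introduce \emph{barycentric ReLU cuts}, which have $d+1$ ReLU terms. With these cuts and a penalty that is doubled when necessary, nested Benders decomposition solves every instance of \eqref{prob:msip} exactly in finitely many iterations (Theorem~\ref{thm:finite}). To our knowledge, no earlier family of bounded-size cuts has this property.
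\item We prove that $d$ ReLU terms do not suffice for any $d\ge1$, even with arbitrary directions, one scenario, and a unique optimum (Theorem~\ref{thm:sharp}).
\item We bound the work for fixed $d$ in two ways:
\begin{enumerate}[label=(\alph*)]
\item If each penalized value function has at most $M$ affine pieces, a depth-first variant needs $O(M^{d+2})$ cuts per node and $O(|\mc{T}|^2M^{d+2})$ subproblem solves (Theorem~\ref{thm:poly}). The exponent of $M$ cannot be lowered below $d$ (Proposition~\ref{prop:lower}).
\item Under random perturbation of costs and right-hand sides, $M$ and the required penalty are polynomial with high probability. So is the total number of solves (Theorem~\ref{thm:smooth}).
\end{enumerate}
\end{enumerate}

Section~\ref{sec:cuts} constructs the cuts and proves finite convergence. Section~\ref{sec:sharp} compares $d+1$ terms with $d$ terms. Sections~\ref{sec:poly} and~\ref{sec:smooth} give the worst-case and smoothed bounds, and Section~\ref{sec:conclusion} lists open questions. All subproblems are assumed to be solved in exact arithmetic.

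\section{Barycentric ReLU Cuts}\label{sec:cuts}

\subsection{Penalized Subproblems and ReLU Cuts}

Write $t^+=\max\{t,0\}$ and $t^-=\max\{-t,0\}$, applied componentwise to vectors. For $\rho\ge1$, define the penalized value functions
\begin{equation}\label{prob:pen}
Q_n^\rho(x)=\min_{u_n\in U_n}\ c_n^\top u_n+\rho\,\big\|(b_n-T_nx-W_nu_n)^+\big\|_1+\sum_{m\in C(n)}q_{nm}Q_m^\rho(x_n).
\end{equation}
Each $Q_n^\rho$ is finite, Lipschitz, and piecewise affine. A \emph{piece} of $Q_n^\rho$ is an affine function that agrees with it on a nonempty open subset of $Z$. There are finitely many pieces, and at each point of $Z$ one of them equals $Q_n^\rho$.

Problem \eqref{prob:pen} is a relaxation of \eqref{prob:msip}. Hence an optimal solution of \eqref{prob:pen} that violates no row is optimal for \eqref{prob:msip}. The following exact penalty property is standard (see \citealt{feizollahi2017}).

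\begin{proposition}\label{prop:penalty}
For all sufficiently large $\rho$, no optimal solution of the penalized problem violates a row.
\end{proposition}

\begin{proof}
Consider the extensive form and fix the integer variables, in one of finitely many ways. Suppose the remaining linear program (LP), with its rows enforced, is feasible. Once every penalty coefficient exceeds the optimal multiplier of its row, any violating solution costs strictly more than the optimum of this LP. Suppose instead that the LP is infeasible. By compactness, the total violation is then at least a positive constant, so for large $\rho$ the cost exceeds $Q_1(x_0)$.
\end{proof}

By \emph{penalty doubling} we mean solving \eqref{prob:pen} from scratch for $\rho=1,2,4,\ldots$ until the solution violates no row. It remains to solve \eqref{prob:pen} exactly for a given $\rho$.

\begin{definition}[Cut with $r$ ReLU terms]\label{def:cut}
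A cut with $r$ ReLU terms is an inequality $\theta\ge g(x)$ with $g(x)=g_0(x)+\sum_{i=1}^r\pi_i\,g_i(x)^+$, where $g_0,\ldots,g_r$ are affine and $\pi_i\in\mb{R}$. It is valid for a function $F$ if $g\le F$ on $Z$, and tight at $\hat x$ if $g(\hat x)=F(\hat x)$.
\end{definition}

Since $t^-=t^+-t$, the cuts of \citet{deng2024} and \citet{bansal2026a} have $d$ ReLU terms, with $g_i(x)=x_i-\hat x_i$. On the box $Z$, each term can be modeled with one binary variable.

The \emph{subproblem} at node $n$ is \eqref{prob:pen} with each $Q_m^\rho(x_n)$ replaced by a variable $\theta_m$. This variable is subject to a valid constant lower bound and to the cuts generated so far for $m$. The subproblem is a MIP. We denote its value by $\ul{Q}_n(x)$, and $\ul{Q}_n\le Q_n^\rho$ as long as all cuts are valid.

\subsection{Cut Generation}\label{sec:gen}

Let $F$ be $\ul{Q}_n$ or $Q_n^\rho$. Our cuts are assembled from affine functions of the following kind.

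\begin{definition}[Separator]
A separator for a pair $(\hat x,x')$ of points of $Z$ is an affine function $\ell$ with $\ell(\hat x)\ge F(\hat x)$ and $\ell(x')\le F(x')$.
\end{definition}

Each node keeps a list $\mc{L}$ of affine functions, which is initially empty and only grows. The procedure $\textsc{Cut}(F,\hat x)$ has four steps.
\begin{enumerate}[label=\textbf{C\arabic*.},leftmargin=3em]
\item Let $J=\{\ell\in\mc{L}:\ell(\hat x)\ge F(\hat x)\}$. If $J=\emptyset$, put $x'=\hat x$ and go to C3.
\item Let $h=\min_{\ell\in J}\ell$, and find a minimizer $x'$ of $F-h$ over $Z$. If $F(x')\ge h(x')$, go to C4.
\item Append a separator for $(\hat x,x')$ to $\mc{L}$, and go to C1.
\item Return the cut \eqref{cut:bary} below.
\end{enumerate}
The function $-h$ is convex and polyhedral. Step C2 is therefore a Lagrangian subproblem in which the incoming state is free, and it needs no additional integer variables.

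On reaching C4 we have $h\le F$ on $Z$ and $h(\hat x)\ge F(\hat x)$. Choose $\ell_0\in J$ with $\ell_0(\hat x)=h(\hat x)=F(\hat x)$. The polytope
\[
R=\{x\in Z:\ \ell(x)\ge\ell_0(x)\ \text{ for }\ell\in J,\quad \ell(x)\le\ell_0(x)\ \text{ for }\ell\in\mc{L}\setminus J\}
\]
contains $\hat x$, and $h=\ell_0$ on $R$.

We next choose a simplex by the usual proof of Carath\'eodory's theorem. Let $R_0$ be the smallest face of $R$ containing $\hat x$, and let $p_0$ be its lexicographically smallest vertex. Unless $R_0$ is a point, follow the ray from $p_0$ through $\hat x$ to its last point in $R_0$, and repeat with that point in place of $\hat x$. This gives faces $R_0\supsetneq\cdots\supsetneq R_k$ and vertices $p_i\in R_i\setminus R_{i+1}$, where $R_{k+1}=\emptyset$. These vertices are affinely independent, and their convex hull contains $\hat x$. Complete them to an affine basis $p_0,\ldots,p_d$ by scanning the vertices of $Z$ in a fixed order.

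Let $\beta_0,\ldots,\beta_d$ be the barycentric coordinates of this basis. They are the affine functions with $\sum_i\beta_i(x)=1$ and $\sum_i\beta_i(x)p_i=x$. The \emph{barycentric ReLU cut} is
\begin{equation}\label{cut:bary}
\theta\ \ge\ \sum_{i=0}^d\big(\pi_i^+\,\beta_i(x)^+-\pi_i^-\,\beta_i(x)^-\big),\qquad
\pi_i^+=\min_{\ell\in J}\ell(p_i),\quad \pi_i^-=\max_{\ell\in J}\ell(p_i).
\end{equation}
Here $\pi_i^+$ and $\pi_i^-$ name two coefficients. Thus \eqref{cut:bary} is a ReLU cut in the sense of \citet{deng2024} for the redundant state $(\beta_0(x),\ldots,\beta_d(x))$, centered at the origin.

\begin{proposition}\label{prop:cut}
Suppose that all separators used at a node belong to a set of $M$ affine functions. The function $F$ may change between calls. Then:
\begin{enumerate}[label=(\roman*)]
\item Step C3 is executed at most $M$ times over all calls.
\item Each call returns a cut with $d+1$ ReLU terms that is valid for $F$ and tight at $\hat x$.
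\item At most $K=2M^2(4M+8d)^d$ distinct cuts are returned.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) A separator $\ell$ satisfies $\ell(\hat x)\ge F(\hat x)$, so if it were already in $\mc{L}$, it would be in $J$. This is impossible when $J=\emptyset$. Otherwise it is impossible because $\ell(x')\le F(x')<h(x')$. Every execution of C3 therefore adds a new function.

(ii) For $\ell\in J$ we have $\ell(x)=\sum_i\ell(p_i)\big(\beta_i(x)^+-\beta_i(x)^-\big)$, which is at least the right-hand side of \eqref{cut:bary}. The right-hand side is thus at most $h\le F$. At $\hat x$, all $\beta_i$ are nonnegative and $\beta_i=0$ for $i>k$. For $i\le k$ we have $p_i\in R$, so $\pi_i^+=\ell_0(p_i)$. The value at $\hat x$ is therefore $\ell_0(\hat x)=F(\hat x)$.

(iii) The set $J$ consists of those $\ell\in\mc{L}$ with $\ell\ge\ell_0$ on $R_0$. Hence the cut is determined by $\mc{L}$, $\ell_0$, and the chain $R_0\supsetneq\cdots\supsetneq R_k$. There are at most $M$ possibilities each for $\mc{L}$ and $\ell_0$. Fix both, and consider the arrangement of the at most $M+2d$ hyperplanes given by the equations $\ell=\ell_0$ and the facets of $Z$.

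The polytope $R$ lies on one side of every hyperplane and is defined by these hyperplanes. Its faces are thus closed faces of the arrangement. The chain extends to a \emph{flag}, that is, a nested sequence of faces of dimensions $0,1,\ldots,d$. The affine hulls of the faces in a flag are determined by an ordered $d$-tuple of hyperplanes. Given these hulls, the vertex is determined, and each further face lies on one of two sides of the preceding face. So there are at most $(2M+4d)^d$ flags, and each contains at most $2^{d+1}$ chains.
\end{proof}

\subsection{Finite Convergence}

We first use the cuts in the classical \emph{forward--backward method}. The forward pass solves all subproblems from the root to the leaves, each at the state $\hat x_{a(n)}$ chosen by its parent. The backward pass visits the nodes $n\ne1$ from the leaves upward. If the forward value $\hat\theta_n$ is smaller than $\ul{Q}_n(\hat x_{a(n)})$, it adds the cut returned by $\textsc{Cut}(\ul{Q}_n,\hat x_{a(n)})$. The method stops when a backward pass adds no cut.

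Separators for $F=\ul{Q}_n$ are ordinary Benders cuts. Take an optimal solution of the subproblem at $x'$, which C2 supplies when $J\neq\emptyset$. Fix all its integer variables, including those of the children's cuts. Let $G(x)$ be the value of the remaining LP at incoming state $x$. It is finite because $x$ appears only in penalized rows, and it satisfies $G\ge F$ and $G(x')=F(x')$. Now solve this LP \emph{at $\hat x$}, and let $\ell\le G$ be the Benders cut of an optimal basis. Then
\begin{equation}\label{eq:benders}
\ell(\hat x)=G(\hat x)\ge F(\hat x)\qquad\text{and}\qquad \ell(x')\le G(x')=F(x').
\end{equation}

\begin{theorem}\label{thm:finite}
The forward--backward method with barycentric ReLU cuts and penalty doubling stops after finitely many iterations with an optimal solution of \eqref{prob:msip}.
\end{theorem}

\begin{proof}
Fix $\rho$. A given subproblem has finitely many integer assignments and bases, so it yields finitely many separators \eqref{eq:benders}. By Proposition~\ref{prop:cut}, every call to \textsc{Cut} terminates. All cuts are valid, because $\ul{Q}_n\le Q_n^\rho$.

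We claim that each node receives finitely many cuts, and we argue by induction from the leaves. If the claim holds for the children of $n$, then the subproblem at $n$ takes finitely many forms. All separators used at $n$ then belong to one finite set, and Proposition~\ref{prop:cut}(iii) bounds the number of distinct cuts. No cut is added twice, since a new cut is violated by $(\hat x_{a(n)},\hat\theta_n)$, which satisfies the earlier ones. This proves the claim, so the method stops.

In the last iteration, $\hat\theta_n\ge\ul{Q}_n(\hat x_{a(n)})$ for every $n\ne1$. By induction from the leaves, $\ul{Q}_n(\hat x_{a(n)})$ is at least the penalized cost of the forward solution on the subtree of $n$. At the root, this cost is therefore at most the lower bound $\ul{Q}_1(x_0)$. So the forward solution is optimal for \eqref{prob:pen}, and Proposition~\ref{prop:penalty} completes the proof.
\end{proof}

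The bound on the number of cuts does not depend on which nodes a pass visits. For fixed $\rho$, suppose that paths are sampled independently, each with a fixed positive probability, and that ties are broken deterministically. The same proof then shows that the forward solution is optimal after finitely many iterations with probability one.

\section{$d+1$ Terms vs.\ $d$ Terms}\label{sec:sharp}

We now show that the additional term is necessary. The result concerns all valid cuts of the given form, so it applies to every normalization or regularization of the ReLU dual.

\begin{theorem}\label{thm:sharp}
For every $d\ge1$, there is a two-stage instance with one scenario, a Lipschitz recourse function, and a unique optimal state, on which every finite set of valid cuts with at most $d$ ReLU terms gives a lower bound strictly below the optimal value.

For $d\ge2$, there is such an instance on which the same holds for every valid approximation that is convex on the interior of each box of a finite axis-parallel grid.
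\end{theorem}

\begin{proof}
Translate the state so that $Z=[-2,2]^d$, and let all of $Z$ be feasible in the first stage. Write $\|\cdot\|$ for the maximum norm. Take the recourse function and first-stage cost
\[
Q(x)=\min\{0,\,1-\|x\|\},\qquad f(x)=\max\{\tfrac14\|x\|,\ \tfrac54\|x\|-1\}.
\]
The function $Q$ is a minimum of $2d+1$ affine functions, hence the value function of a MIP. The function $f$ is convex and polyhedral. Since $f+Q=\frac14\|x\|$, the optimal value is $0$, attained only at the origin.

Let $g=g_0+\sum_{i=1}^r\pi_ig_i^+$ be valid with $r\le d$ and $g(0)=0$. Write $g_i(x)=a_i^\top x+e_i$, and let $I=\{i\in\{1,\ldots,r\}:e_i\ne0\}$. We claim that $I$ is empty. Otherwise, the subspace $S=\{w:a_i^\top w=0\text{ for }i\in\{1,\ldots,r\}\setminus I\}$ has dimension at least $|I|\ge1$. The linear map $w\mapsto(a_i^\top w)_{i\in I}$ on $S$ therefore has a nonzero kernel or is onto. So there is a nonzero $w\in S$ with either $a_i^\top w=0$ for all $i\in I$, or $a_i^\top w=e_i$ for all $i\in I$.

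In both cases, none of $g_1,\ldots,g_r$ changes sign on $\{tw:t\ge-1\}$, so $g(tw)$ is linear in $t$ there. For small $|t|$ we have $g(tw)\le Q(tw)=0$, which forces the slope to be zero. At $t=2/\|w\|$ this gives $g(tw)=0>-1=Q(tw)$, a contradiction.

Thus $I=\emptyset$ and $g$ is positively homogeneous. Since $g\le-1$ on the boundary of $Z$, we obtain $g(x)\le-\frac12\|x\|$. Any other valid cut has $g(0)<0$ and satisfies the same inequality near the origin. With finitely many cuts, the first-stage objective at a small $x\ne0$ is therefore at most $\frac14\|x\|-\frac12\|x\|<0$.

For the second statement, take $Q(x)=-|x_1-x_2|$ and $f(x)=\frac14\|x\|+|x_1-x_2|$. For small $t>0$, the points $(t,2t,t,\ldots,t)$ and $(2t,t,t,\ldots,t)$ lie in the interior of one box, and $Q=-t$ at both. At their midpoint, the approximation is at most $-t$ and $f=3t/8$. The lower bound is again negative.
\end{proof}

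The second statement shows that adding breakpoints along the coordinate axes does not help. The directions of the terms must adapt to the instance, as they do in \eqref{cut:bary}.

\section{Worst-Case Complexity}\label{sec:poly}

In the forward--backward method, a node generates cuts for many intermediate approximations, whose pieces need not be pieces of $Q_n^\rho$. We now give a method that uses only true pieces as separators. Throughout this section $\rho$ is fixed, and $M$ is the largest number of pieces of any $Q_n^\rho$ with $n\ne1$.

\subsection{A Depth-First Method}

Let $\psi$ be a convex polyhedral function whose domain is a polytope in $Z$. The procedure $\textsc{Solve}(n,\psi)$ minimizes $Q_n^\rho+\psi$. When the domain of $\psi$ is a single point, it evaluates $Q_n^\rho$ there. Cuts are kept from one call to the next.
\begin{enumerate}[label=\textbf{S\arabic*.},leftmargin=3em]
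\item Solve the subproblem at $n$ with a variable incoming state $z$ and with $\psi(z)$ added to the objective. Let $\hat x_n$ and $\hat\theta_m$, $m\in C(n)$, be the optimal values of $x_n$ and $\theta_m$.
\item For each child $m$, evaluate $Q_m^\rho(\hat x_n)$ by $\textsc{Solve}(m,\cdot)$. If $\hat\theta_m<Q_m^\rho(\hat x_n)$, add the cut returned by $\textsc{Cut}(Q_m^\rho,\hat x_n)$.
\item If S2 added a cut, go to S1. Otherwise, return the solution of S1 together with the solutions returned by the children.
\end{enumerate}
On return, the value in S1 is a lower bound on the minimum and is at least the cost of the returned solution. That solution is therefore optimal. The \emph{depth-first method} calls \textsc{Solve} at the root with $z=x_0$.

Step C2 for $F=Q_m^\rho$ is the call $\textsc{Solve}(m,-h)$. The next result supplies the separators. It uses the fact that each piece is the objective value of a basic solution of the subtree problem for fixed integer variables. By Cramer's rule, pieces have encoding length at most a known polynomial in the input size and $\log\rho$.

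\begin{proposition}\label{prop:piece}
Let $F=Q_n^\rho$, and let $\hat x,x'\in Z$ be rational points at which $F$ is known. A piece of $F$ that is a separator for $(\hat x,x')$ can be found with at most $M^2+d+2$ calls to $\textsc{Solve}(n,\cdot)$.
\end{proposition}

\begin{proof}
The proof has three parts.

\textbf{Part 1: a piece at a given point.} Let $x\in Z$ be rational. Put $s_k=1$ if $x_k<B$ and $s_k=-1$ otherwise. Define $x^0=x$ and $x^k=x^{k-1}+s_k\epsilon^ke_k$ for $k=1,\ldots,d$, where $e_k$ is the $k$th unit vector. For a difference $\Delta$ of two distinct pieces, consider the numbers $\Delta(x),\,s_1\epsilon\,\partial_1\Delta,\ldots,s_d\epsilon^d\,\partial_d\Delta$. The bound on encoding lengths gives an $\epsilon>0$ of polynomial length for which all $x^k$ lie in $Z$ and, for every $\Delta$, the first nonzero number outweighs all later ones together.

Then $\Delta$ has the same weak sign at all $x^k$, so it does not vanish in the interior of their convex hull. By continuity, $F$ equals a single piece on this simplex. We recover that piece from $d+1$ evaluations, and it equals $F$ at $x$. This also settles the case $x'=\hat x$.

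\textbf{Part 2: the smallest slope from $\hat x$.} Let $x'\ne\hat x$, $x(t)=\hat x+t(x'-\hat x)$, and $\phi(t)=F(x(t))-F(\hat x)$. We apply the iteration of \citet{dinkelbach1967}, starting from $\tau=1$. Put $s=\phi(\tau)/\tau$, and minimize $\phi(t)-st$ over $[0,1]$ by one call to \textsc{Solve}. If the minimum is negative, replace $\tau$ by the minimizer and repeat. The slopes $s$ strictly decrease, so the new values of $\tau$ are distinct and lie in $(0,1)$.

Call $t$ a \emph{crossing} if two pieces that differ on the line agree at $x(t)$. There are at most $\binom M2$ crossings. On an interval without crossings, continuity forces $F$ to follow a single piece. If a new $\tau$ is not a crossing, then the slope $s$ that produced it is the slope of a piece along the line. This happens at most $M$ times. After at most $M^2+1$ calls, we therefore have
\[
\phi(t)\ge st\ \text{ on }[0,1],\qquad \phi(\tau)=s\tau,\qquad \tau>0.
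\]

\textbf{Part 3: the separator.} Using the bound on encoding lengths, choose $\tau'\in(0,\tau)$ so that $[\tau',\tau)$ contains no crossing. By Part 1, find a piece $\ell$ that equals $F$ at $x(\tau')$. It equals $F$ at $x(t)$ for all $t\in[\tau',\tau]$. The affine function $\ell(x(t))-F(\hat x)-st$ is thus zero at $\tau$ and nonnegative at $\tau'$. Hence it is nonnegative at $0$ and nonpositive at $1$. This gives $\ell(\hat x)\ge F(\hat x)$ and $\ell(x')\le F(\hat x)+s\le F(x')$.
\end{proof}

\begin{theorem}\label{thm:poly}
The depth-first method solves the penalized problem exactly. It adds at most $K=2M^2(4M+8d)^d$ cuts per node and solves $O(|\mc{T}|^2(K+M^3))$ subproblems. For fixed $d$, this is $O(|\mc{T}|^2M^{d+2})$, and the sizes of the subproblems and all other work are polynomial in $M$, $\log\rho$, and the input size.
\end{theorem}

\begin{proof}
We use induction from the leaves. If calls at the children of $n$ terminate correctly, then Propositions~\ref{prop:cut} and~\ref{prop:piece} apply to each child. Each added cut is violated by the current solution, so it is new. Thus each child receives at most $K$ cuts, and calls at $n$ terminate correctly.

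Let $S_n$ be the total number of executions of S1 at node $n$. For $n\ne1$, the calls to $\textsc{Solve}(n,\cdot)$ have two sources. There are $S_{a(n)}$ evaluations in S2 at the parent. There are also the calls made by \textsc{Cut}, whose number is at most
\[
E=(K+M)+K+M(M^2+d+2).
\]
The three terms count Step C2, one evaluation per cut for the rounding in Appendix~\ref{app:bits}, and the separators. Every execution of S1 that is not the last of its call adds a cut at a child. Therefore
\[
S_1\le1+K|C(1)|,\qquad S_n\le S_{a(n)}+E+K|C(n)|.
\]
Summing along the path from the root gives $S_n\le1+TE+K|\mc{T}|$. Summing over $n$ gives the stated bound, since $dM\le K$. Appendix~\ref{app:bits} bounds the encoding lengths.
\end{proof}

The binary variables of the cuts do not hide a larger integer program. For fixed $d$, the at most $(d+1)K|C(n)|$ hyperplanes on which the ReLU terms switch divide $Z$ into polynomially many cells. On each cell, all cuts are linear. Each subproblem thus reduces to polynomially many MIPs whose only integer variables are those of $U_n$. If the number of these variables is bounded, the total time is polynomial in $M$, $\log\rho$, and the input size (\citealt{lenstra1983}).

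Further valid cuts, such as normalized ReLU cuts, may be added at any time without affecting the two counts in Theorem~\ref{thm:poly}.

\subsection{A Lower Bound}

\begin{proposition}\label{prop:lower}
For every $d\ge1$ and every power of two $k$, there is a two-scenario instance of size polynomial in $d$ and $\log k$, with $M\le2dk$, that has the following property. If valid cuts with at most $r$ ReLU terms give a lower bound equal to the optimal value, then there are at least $(k/(r+1))^d$ of them.
\end{proposition}

\begin{proof}
Let the first stage have cost zero and feasible set $Z=[0,1]^d$. Take two equally likely scenarios with
\[
Q_2(x)=\min_i\dist\big(x_i,\tfrac1k\mb{Z}\big),\qquad
Q_3(x)=\max_i\dist\big(x_i,\tfrac1k(\mb{Z}+\tfrac12)\big)=\tfrac1{2k}-Q_2(x).
\]
Each function has at most $2dk$ pieces. To model them, use binary variables for the digits of the nearest grid points and, in $Q_2$, for the choice of $i$. Every row then bounds a single variable of unit cost from below. Hence penalizing the rows with $\rho\ge1$ does not change either function.

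The objective is constant on $Z$. The lower bound can therefore be optimal only if the maximum of the cuts for $Q_2$ equals $Q_2$ everywhere. In particular, it must be positive at the centers of all $k^d$ grid cubes. A cut with $r$ terms is affine on each of at most $(r+1)^d$ convex cells that cover $Z$. It cannot be positive at two centers in one cell, because the segment between them contains a zero of $Q_2$.
\end{proof}

For fixed $d$ and $r$, the number of cuts needed is thus $\Omega(M^d)$. The proposition also shows that it can be exponential in the input size when $d=1$. We next show that this does not persist under random perturbation.

\section{Smoothed Complexity}\label{sec:smooth}

In this section, $U_n$ is the product of a box $[0,B]^{k_n}$ for the continuous variables and an arbitrary bounded, polyhedrally described set $V_n$ for the integer variables. All other constraints are rows of \eqref{prob:msip}, with equations written as two inequalities. The entries of $T_n$, $W_n$, and the nominal costs lie in $[-1,1]$, and the nominal instance is feasible. Let $N$ be the total number of variables and rows over all nodes, and let $p$ be the smallest probability of reaching a node.

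Fix a rational $\sigma\in(0,1]$ and an integer $L$. We add a random number to every entry of every $c_n$, and subtract one from every entry of every $b_n$. These numbers are independent and uniform on $\{0,\sigma/L,\ldots,(L-1)\sigma/L\}$. The matrices and the sets $U_n$ are unchanged, and the instance remains feasible.

\begin{theorem}\label{thm:smooth}
There is an absolute constant $C$ such that the following holds. Let $\eta\in(0,1)$, $\Theta=2NB/(p\sigma\eta)$, and $L\ge\Theta^{CN}$. With probability at least $1-\eta$, the depth-first method with penalty doubling finds an exact optimal solution of the perturbed instance after at most $\Theta^{Cd^2}$ subproblem solves. If $T=2$, the same holds for the forward--backward method.
\end{theorem}

The condition on $L$ asks only for polynomially many random bits per coefficient. The number of integer variables per node and the number of stages are unrestricted.

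\subsection{The Number of Pieces}

Written over its subtree, a penalized value function has the form
\begin{equation}\label{prob:param}
F(x)=\min_{v\in V,\ y\in[0,B]^k}\ c_I^\top v+c_C^\top y+w^\top(b-Dx-A_Iv-A_Cy)^+ .
\end{equation}
Here $V$ is a set of integer vectors with entries in $[0,B]$, the vector $w$ is positive, and the entries of $D$, $A_I$, and $A_C$ lie in $[-1,1]$. For fixed $v$, this is an LP with equations $A_Cy+s-e=b-Dx-A_Iv$, variables $s,e\ge0$, and cost $w^\top s$ on $s$.

We describe a basis of this LP by two vectors. The entry $\alpha_i$ is $1$, $0$, or $-1$ according to whether $y_i$ is nonbasic at $0$, basic, or nonbasic at $B$. The entry $\nu_j$ is $0$ if $e_j$ is basic, $2$ if $s_j$ is basic, and $1$ if neither is. The basis and $c_C$ determine the multipliers $\lambda$ and the reduced costs $r=c_C-A_C^\top\lambda$. Suppose the basis is optimal at $x$, with primal solution $y$ and residual $\varrho=b-Dx-A_Iv-A_Cy$. Then $\alpha_ir_i\ge0$ for all $i$, $r_i=0$ when $\alpha_i=0$, and
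\begin{equation}\label{eq:kkt}
\nu_j=0\Rightarrow\lambda_j=0,\ \varrho_j\le0;\qquad
\nu_j=1\Rightarrow\lambda_j\in[0,w_j],\ \varrho_j=0;\qquad
\nu_j=2\Rightarrow\lambda_j=w_j,\ \varrho_j\ge0.
\end{equation}

\begin{definition}[Active type]
A type is a triple $\tau=(v,\alpha,\nu)$, where $v\in V$ and $(\alpha,\nu)$ is a basis. It is active if $v$ is optimal in \eqref{prob:param} at some point of $Z$, and $(\alpha,\nu)$ is an optimal basis for $v$ at some, possibly different, point of $Z$.
\end{definition}

Each type determines one Benders cut. Every piece of $F$ is the cut of an active type, because the finitely many closed sets on which a given $v$ and a given basis are both optimal cover $Z$. At a leaf, every separator \eqref{eq:benders} is also the cut of an active type.

\begin{proposition}\label{prop:count}
Let $\Gamma\ge20$ be an integer that bounds $d$, $B$, every $w_j+2$, and the total number of variables and rows in \eqref{prob:param}. Suppose that the coordinates of $\omega=(b,c_I,c_C)$ are independent, and that coordinate $i$ is uniform on $L$ equally spaced values. Suppose that its spacing $\gamma_i$ satisfies $\gamma_i\le\Gamma^{-28}$ and $L\gamma_i\ge1/\Gamma$. Then the expected number of active types is at most $e^2\Gamma^{58d}$.
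\end{proposition}

\begin{proof}
Put $\kappa=\Gamma^{-3}$, $\delta=\Gamma^{-7}$, and $\epsilon=\Gamma^{-28}$. Cover $Z$ by at most $\Gamma^{29d}$ cubes of side $\epsilon$, and fix two of them, $Z_1$ and $Z_2$. Call a pair $(\tau,\omega)$ \emph{admissible} if, for the data $\omega$, the vector $v$ is optimal at a point of $Z_1$ and the basis is optimal for $v$ at a point of $Z_2$. It suffices to show that the number of admissible pairs is at most $e^2$ times the number of values of $\omega$.

We move $\omega$ slightly, in a way that records $\tau$. For an admissible pair, define $\lambda'=\lambda+\delta\nu$ and $\omega'=(b',c_I',c_C')$ by
\begin{equation}\label{eq:shift}
b'=b+\delta\lambda',\qquad c_I'=c_I-\kappa v,\qquad c_C'=c_C+\delta A_C^\top\nu+\delta\alpha .
\end{equation}
No coordinate of $\omega$ moves by more than $\Gamma^{-2}$. Let $r'=c_C'-A_C^\top\lambda'=r+\delta\alpha$. By \eqref{eq:kkt} and the signs of $r$,
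\begin{equation}\label{eq:margin}
\begin{aligned}
&\lambda_j'=0,\quad \lambda_j'\in[\delta,w_j+\delta],\quad \lambda_j'=w_j+2\delta &&\text{for }\nu_j=0,1,2,\text{ respectively},\\
&r_i'\le-\delta,\quad r_i'=0,\quad r_i'\ge\delta &&\text{for }\alpha_i=-1,0,1,\text{ respectively}.
\end{aligned}
\end{equation}
Let $(\tau,\omega)$ and $(\ti\tau,\ti\omega)$ be admissible, with $|\omega_i'-\ti\omega_i'|<\gamma_i$ for all $i$. Parts 1--3 show that the two pairs coincide, and Part 4 completes the count.

\textbf{Part 1: $v=\ti v$.} Let $v$ and $\ti v$ be optimal at $x$ and $\ti x$ in $Z_1$, respectively. For a fixed integer vector, consider the optimal value of \eqref{prob:param} without the term $c_I^\top v$. It changes between $(b,c_C,x)$ and $(\ti b,\ti c_C,\ti x)$ by at most
\[
\Gamma^2\|b-\ti b\|_\infty+\Gamma^2\|c_C-\ti c_C\|_\infty+\Gamma^3\|x-\ti x\|_\infty
\le\Gamma^2(\epsilon+\delta\Gamma)+\Gamma^2(\epsilon+5\delta\Gamma)+\Gamma^3\epsilon\le7\Gamma^{-4}.
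\]
Adding the inequalities that express the optimality of $v$ and of $\ti v$ gives $(c_I-\ti c_I)^\top(v-\ti v)\le14\Gamma^{-4}$. Since $c_I-\ti c_I=\kappa(v-\ti v)+(c_I'-\ti c_I')$, we obtain
\[
\kappa\|v-\ti v\|_2^2\le14\Gamma^{-4}+\Gamma^2\epsilon<\kappa .
\]
Both vectors are integer, so they are equal.

\textbf{Part 2: the bases are equal.} Now let $x,\ti x\in Z_2$ be points at which the two bases are optimal. On the box $\Lambda=\prod_j[0,w_j+2\delta]$, define
\[
\Psi(\mu)=\min_{y\in[0,B]^k}\ (c_C')^\top y+\mu^\top(b-Dx-A_Iv-A_Cy),
\]
and define $\ti\Psi$ in the same way from $(\ti b,\ti c_C',\ti x)$. Let $y$ and $\varrho$ be the primal solution and residual of the first basis at $x$. By \eqref{eq:margin}, $y$ attains the minimum in $\Psi(\lambda')$. By \eqref{eq:kkt} and \eqref{eq:margin}, $\lambda'$ maximizes $\mu^\top\varrho$ on $\Lambda$. Hence, for all $\mu\in\Lambda$,
\[
\Psi(\mu)\le(c_C')^\top y+\mu^\top\varrho\le(c_C')^\top y+(\lambda')^\top\varrho=\Psi(\lambda').
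\]
Likewise, $\ti\lambda'$ maximizes $\ti\Psi$ on $\Lambda$. Moreover, $|\Psi(\mu)-\ti\Psi(\mu)-\mu^\top(b-\ti b)|\le2\Gamma^3\epsilon$ on $\Lambda$. Adding the two maximality inequalities gives $(\lambda'-\ti\lambda')^\top(b-\ti b)\ge-4\Gamma^3\epsilon$. Since $b-\ti b=(b'-\ti b')-\delta(\lambda'-\ti\lambda')$, we obtain
\[
\delta\|\lambda'-\ti\lambda'\|_2^2\le4\Gamma^3\epsilon+\Gamma^2\epsilon\le5\Gamma^{-25}.
\]
Thus $\|\lambda'-\ti\lambda'\|_1\le\sqrt{5\Gamma}\,\Gamma^{-9}\le\Gamma^{-8}<\delta$, and $\|r'-\ti r'\|_\infty\le\epsilon+\Gamma^{-8}<\delta$. The cases in \eqref{eq:margin} are $\delta$ apart, so $\nu=\ti\nu$ and $\alpha=\ti\alpha$.

\textbf{Part 3: $\omega=\ti\omega$.} Since $\tau=\ti\tau$, the two cost vectors receive the same shift in \eqref{eq:shift}. They therefore differ by less than the spacing in each coordinate, so they are equal. It follows that $\lambda'=\ti\lambda'$, and the same reasoning gives $b=\ti b$.

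\textbf{Part 4: packing.} All points $\omega'$ lie in a box whose $i$th side has length $(L-1)\gamma_i+2\Gamma^{-2}$. Cover it by half-open boxes with sides $\gamma_i$. By Parts 1--3, each of these contains the image of at most one admissible pair. The number of admissible pairs, divided by the number of values of $\omega$, is therefore at most
\[
\prod_i\Big(1+\frac{2\Gamma^{-2}}{L\gamma_i}\Big)\le\Big(1+\frac2\Gamma\Big)^\Gamma\le e^2 .\qedhere
\]
\end{proof}

\subsection{The Penalty and the Total Work}

The remaining ingredient is a bound on the penalty, which we prove in Appendix~\ref{app:penalty}.

\begin{proposition}\label{prop:rho}
For a given $\rho$, the probability that some optimal solution of the penalized perturbed problem violates a row is at most
\[
\frac{8N^2B}{\rho\,p\,\sigma}+\frac{6N(3B+3)^{2N}}{L}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
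Let $\rho^*$ be the first power of two that is at least $32N^2B/(p\sigma\eta)$. For a large enough constant $C$, Proposition~\ref{prop:rho} shows that penalty doubling stops at some $\rho\le\rho^*$ with probability at least $1-\eta/2$.

Put $\Gamma=\lceil\Theta^8\rceil$, which is at least $\max\{20,\,N,\,B,\,\rho^*+2,\,1/(p\sigma)\}$. Note that $d\le N$. In the form \eqref{prob:param} of $Q_n^\rho$, costs and penalties are multiplied by conditional probabilities in $[p,1]$. Hence $w_j\le\rho$ and $p\sigma/L\le\gamma_i\le1/L$. Proposition~\ref{prop:count} thus applies to every node and every $\rho\le\rho^*$ used in the doubling.

There are at most $\Gamma^2$ such combinations. By Markov's inequality, with probability at least $1-\eta/2$, each of them has at most $2e^2\Gamma^{58d+2}/\eta=\Theta^{O(d)}$ active types. Then $M=\Theta^{O(d)}$, and Theorem~\ref{thm:poly} gives $\Theta^{O(d^2)}$ solves in total.

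If $T=2$, all separators in the forward--backward method are cuts of active types. Proposition~\ref{prop:cut} then bounds the numbers of cuts and separators by $\Theta^{O(d^2)}$. Every iteration except the last adds a cut, so the same bound holds for the number of solves.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We determined how many ReLU terms a cut needs for exact decomposition of multistage stochastic mixed-integer programs. With $d$ terms, no selection rule converges finitely on all instances. With $d+1$ terms, nested Benders decomposition always does. For fixed $d$, the work of the depth-first method is polynomial in the size of the tree and the number of pieces of the penalized value functions, and its number of subproblem solves is polynomial with high probability under random perturbation.

Three questions remain open. The first is whether the forward--backward method satisfies a polynomial bound when $T>2$. The second is the exact exponent of $M$ in the number of cuts, which lies between $d$ and $d+2$. The third is practical performance, since we report no experiments and our constants are not optimized. A natural first test would use the separators \eqref{eq:benders}, which need only MIP and LP solves at a single node.

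\appendix
\section*{Appendix}

\section{Encoding Lengths in Theorem~\ref{thm:poly}}\label{app:bits}

The points in Proposition~\ref{prop:piece} have longer encodings than $\hat x$. To keep this growth from compounding over the stages, we round at the start of each call to \textsc{Cut}. We use the following theorem of \citet{frank1987}. Given $w\in\mb{Q}^j$ and a positive integer $H$, one can compute in polynomial time a vector $\bar w\in\mb{Z}^j$ with $\|\bar w\|_\infty\le2^{4j^3}H^{j(j+2)}$ such that $\bar w^\top z$ and $w^\top z$ have the same sign for all integer $z$ with $\|z\|_1<H$.

Choose $H$, with $\log H$ polynomial, so that the functions $x_k$, $B-x_k$, and all differences of pieces are positive multiples of affine functions with such coefficient vectors $z$. Apply the theorem to $w=(\hat x,1)$. Dividing $\bar w$ by its last coordinate, which is positive, gives a point $\ti x\in Z$ of polynomial length. Every difference of pieces has the same sign at $\ti x$ as at $\hat x$, and hence along the segment between them. By continuity, one piece equals $F$ at both points, so the two points define the same set $J$ for every list of pieces. We may therefore evaluate $F(\ti x)$, run C1--C3 at $\ti x$, and run C4 at $\hat x$.

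For fixed $d$, the coefficients of \eqref{cut:bary} are computed from boundedly many pieces and vertices of their arrangement, so they have polynomial length. In S1, choose a solution that is a vertex once the integer variables are fixed. The point $x'$ and the iterates $\tau$ of Proposition~\ref{prop:piece} are then parts of vertices of polyhedra of polynomial size. The slope $s$ enters only the objective, so its length does not accumulate. Hence every call to \textsc{Solve} made by \textsc{Cut} has an argument of polynomial length.

Below such a call, or below the root call, there is a chain of at most $T$ evaluations in S2. At each of them, the incoming state enters only the right-hand side. The common denominator of the state is thus multiplied by an integer of polynomial length, which does not depend on the incoming state. All lengths therefore remain polynomial. \qed

\section{Proof of Proposition~\ref{prop:rho}}\label{app:penalty}

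Fix the perturbed costs. Let $\Phi(b)$ be the optimal value of the extensive form with right-hand side $b\in\mb{R}^m$, where $m\le N$. For $b$ at most its nominal value, $\Phi(b)\in[-2NB,2NB]$. Call $b$ \emph{bad} if $\Phi(b)-\Phi(b-t\mathbf{1})\ge\rho pt$ for some $t>0$. A solution with largest violation $t>0$ has penalized cost at least $\Phi(b-t\mathbf{1})+\rho pt$. If $b$ is not bad, this exceeds $\Phi(b)$, so the solution is not optimal. It suffices to count the bad values of $b$.

Let $\gamma=\sigma/L$. The $L^m$ possible values of $b$ lie on at most $mL^{m-1}$ rays $\{b^0-t\mathbf{1}:t\ge0\}$, at multiples $t$ of $\gamma$. On one ray, $\phi(t)=\Phi(b^0-t\mathbf{1})$ is nonincreasing. It is the lower envelope of at most $(3B+3)^N$ affine functions defined on intervals, one for each integer assignment and basis. Counting endpoints and crossings, it has at most $P=3(3B+3)^{2N}$ breakpoints.

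Discard the at most $2P$ grid points $t$ for which $[t,t+\gamma]$ contains a breakpoint. Each remaining bad point $t$ has a point $t'>t$ with $\phi(t)-\phi(t')\ge\rho p(t'-t)$. We may take $t'\ge t+\gamma$, because $\phi$ is affine on $[t,t+\gamma]$. Repeatedly select the leftmost remaining bad point that is not yet covered, and cover $[t,t')$. These intervals are disjoint, so by monotonicity their total length is at most $4NB/(\rho p)$. Each contains at most $2(t'-t)/\gamma$ grid points.

A ray therefore has at most $2P+8NB/(\rho p\gamma)$ bad points. Multiplying by $mL^{m-1}$ and dividing by $L^m$ gives the stated bound. \qed

\end{document}
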